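# Twisted residues and unramified invariants of algebraic groups over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Nguyen described the unramified invariants of a finite constant group, with values in a cycle module, as the kernel of certain residue maps. They assumed that the order of the group is invertible and that the base field contains enough roots of unity, and they asked for the right generalization. We show that an explicit finite set of *twisted* residues works for every affine group scheme of finite type over every field, away from the characteristic $p$. The same holds for quotients of proper schemes by such groups. We also prove the $p$-primary statement for several classes of groups, including all finite étale groups, and we show that it is false in general for every $p$.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, let $G$ be an affine $k$-group scheme of finite type, and let $M$ be a cycle module over $k$ [Ro]. Torsors are fppf torsors. We evaluate $M$ on finitely generated extensions of $k$. A *valuation* $v$ on such a field $K$ is a discrete valuation whose ring $O$ is essentially of finite type over $k$. We write $\kappa$ for its residue field and $\pi$ for a uniformizer.

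The group $\operatorname{Inv}(G,M_n)$ consists of the natural transformations $\alpha:H^1(-,G)\to M_n$. The subgroup $\operatorname{Inv}^{\rm nr}(G,M_n)$ of *unramified* invariants is defined by $\partial_v\alpha(P)=0$ for all $K$, $v$ and $P\in H^1(K,G)$.

### Previous results

Suppose $G$ is finite constant of exponent $m$ prime to $p$, and $\mu_m\subset k$. Kahn and Nguyen [KN, Théorème 1] proved that

$$0\to \operatorname{Inv}^{\rm nr}(G,M_n)\to \operatorname{Inv}(G,M_n)\xrightarrow{(\partial_{D,g})}\bigoplus_{D\subset G,\ g:\mu_m\to Z_G(D)}\operatorname{Inv}(D,M_{n-1})\tag{KN}$$

is exact. This generalizes theorems of Bogomolov in degree 2 and Peyre in degree 3. They expected these residues to be insufficient for general $G$ and $k$, and posed finding the right generalization as an open problem. They mention a suggestion of Florence for finite constant groups without roots of unity.

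The generalizations known to me concern the Brauer group. There are formulas for finite stabilizers over non-closed fields [CT, LA], for quotients of rational varieties by finite groups [KT], and for connected groups over number fields [Dh]. The closest result is due to Loughran and Santens [LS]. They show that a Brauer class on a smooth proper tame Deligne–Mumford stack is unramified if and only if it is unramified along each component of the cyclotomic inertia stack. Our residues follow their point of view.

### Twisted residues

Let $X$ be a proper $k$-scheme with a $G$-action, and put $\mathcal X=[X/G]$. The main case is $X=\operatorname{Spec}k$, where $\mathcal X=BG$. In the spirit of [Pi], let $\operatorname{Inv}(\mathcal X,M_n)$ be the group of natural transformations $\alpha$, from isomorphism classes of field-valued points of $\mathcal X$ to $M_n$, that satisfy:

**(S)** For every valuation $v$ and every $x\in\mathcal X(O)$, we have $\partial_v\alpha(x_K)=0$, and the specialization of $\alpha(x_K)$ is $\alpha(x_\kappa)$.

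For $BG$ this condition is automatic (Lemma 1). We call $\alpha$ unramified if $\partial_v\alpha(x)=0$ for all $K$, $v$ and $x\in\mathcal X(K)$.

For a unit $c$, let $[c]$ denote the $\mu_m$-torsor $z^m=c$. Here $m$ may be divisible by $p$. A morphism $f:B\mu_{m,F}\to\mathcal X$ is the same as a point $x\in\mathcal X(F)$ together with an $F$-homomorphism $g:\mu_m\to\operatorname{Aut}(x)$. We define

$$\rho_\alpha(f)=\partial_{t=0}\,\alpha\big(f([t])\big)\in M_{n-1}(F),\qquad\text{where } f([t])\in\mathcal X(F(t)).$$

Over $\bar F$, the map $g$ gives a conjugacy class of homomorphisms $\mu_m\to G_{\bar F}$. We say that $f$ has *type* $\gamma:\mu_m\to G_{\bar k}$ if this class contains $\gamma$, for some $k$-embedding $\bar k\to\bar F$. Let $I_\gamma(F)$ be the set of isomorphism classes of morphisms $f$ of type $\gamma$. The assignment $\alpha\mapsto\rho_\alpha$ defines the **twisted residue**

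$$\partial_\gamma:\operatorname{Inv}(\mathcal X,M_n)\to\operatorname{Nat}(I_\gamma,M_{n-1}),$$

where $\operatorname{Nat}$ denotes natural transformations. It kills unramified invariants, and it is zero when $\gamma$ is trivial.

Suppose $\mathcal X=BG$ and $\gamma$ is defined over $k$. A pair $(P,g)$ of type $\gamma$ is then equivalent to the $Z_G(\gamma)$-torsor $\{y\in P: g(\zeta)y=y\gamma(\zeta)\text{ for all }\zeta\}$. So $I_\gamma=H^1(-,Z_G(\gamma))$, and $\partial_\gamma$ is the residue $\partial_{Z_G(\gamma),\gamma}$ of [KN]. In general $I_\gamma(k)$ can be empty.

We now single out finitely many types. Let $k'$ be the perfect closure of $k$, and put $G'=(G_{k'})_{\rm red}$. Choose a maximal $k'$-torus $T\subset G'$, with normalizer $N$ in $G'$, and put $W=N(\bar k)/N^0(\bar k)$. Let $\Delta\subset\operatorname{Aut}X_*(T)$ be the finite group generated by the images of $W$ and $\operatorname{Gal}(\bar k/k')$. Set

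$$b(G)=\exp(W)\cdot|\Delta|.$$

For finite $G$ this is the exponent of $G(\bar k)$. For a prime $\ell\ne p$, let $m_\ell$ be the $\ell$-part of $b(G)$. Let $\Sigma(G)$ be a set of representatives for the conjugacy classes of nontrivial homomorphisms $\mu_{m_\ell}\to G_{\bar k}$, for all $\ell\neq p$.

For $p\nmid m$, the conjugation orbits on $\{x\in G'_{\bar k}:x^m=1\}$ are open, because $H^1(\mathbb Z/m,\operatorname{Lie}G')=0$. Hence $\Sigma(G)$ is finite, and it also represents the conjugacy classes over every algebraically closed extension of $\bar k$.

### New results

**Theorem A.** *Let $k$, $G$, $X$ and $M$ be arbitrary as above. Suppose $\alpha\in\operatorname{Inv}(\mathcal X,M_n)$ satisfies $\partial_\gamma\alpha=0$ for all $\gamma\in\Sigma(G)$. Then every residue $\partial_v\alpha(x)$ is zero if $p=0$, and is killed by a power of $p$ if $p>0$. In particular, if $p=0$ or $M$ has no $p$-torsion, the sequence*

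$$0\to\operatorname{Inv}^{\rm nr}(\mathcal X,M_n)\to\operatorname{Inv}(\mathcal X,M_n)\xrightarrow{(\partial_\gamma)}\bigoplus_{\gamma\in\Sigma(G)}\operatorname{Nat}(I_\gamma,M_{n-1})\tag{1}$$

*is exact.*

The group need not be finite, connected, reductive or smooth. The field need not be perfect or contain any roots of unity.

**Theorem B.** *Let $p>0$, let $\mathcal X=BG$, and let $M$ be any cycle module. The sequence (1) is exact in the following cases:*

- *(a) $G$ is finite étale, of any order;*
- *(b) $G$ is split connected reductive and $p$ does not divide its torsion index.*

*After adding finitely many homomorphisms $\mu_{p^a}\to G_{\bar k}$ to $\Sigma(G)$, it is also exact in the following cases:*

- *(c) $G$ is linearly reductive;*
- *(d) $k$ is perfect, $G$ is smooth, and $p\nmid|N_G(T)/Z_G(T)|$.*

Some restriction at $p$ is unavoidable, even if one uses all twisted residues.

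**Theorem C.** *For every prime $p$ there are a smooth solvable affine group $G$ over $\mathbb F_p$, a cycle module $M$, and a ramified $\alpha\in\operatorname{Inv}(G,M_1)$, such that $\rho_\alpha(f)=0$ for all $F$, all $m\geq1$ and all $f:B\mu_{m,F}\to BG$. There is also such an example with $G$ a finite group scheme.*

Contrary to the expectation in [KN], the original residues already suffice for many groups of positive dimension.

**Corollary D.** *The complex (KN), with $m$ allowed to vary, is exact in each of the following cases. Finitely many pairs $(Z_G(g),g)$ suffice.*

1. *$k$ is algebraically closed, $G$ is arbitrary, and $p=0$ or $M$ has no $p$-torsion.*
2. *$G$ is finite constant of any order, and $\mu_m\subset k$, where $m$ is the prime-to-$p$ part of its exponent.*
3. *$k$ is arbitrary and $G$ is split connected reductive. If $p>0$, assume that $M$ has no $p$-torsion or that $p$ does not divide the torsion index.*

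*In case 3, if $G$ is simply connected and almost simple of rank $r$, then $r$ residues suffice, one for each nonzero vertex of the fundamental alcove.*

Section 6 also shows that twisting cannot be avoided in general, even by extending the base field.

**Sources of the method.** Under tameness hypotheses, torsors over valued fields are known to be loop torsors [GP, Of] and to extend to root stacks [BV, BIS]. For reductive groups with tame Weyl group, [BIS] also bounds the order of the root. Proposition 4 is a prime-by-prime version for arbitrary $G$, with an explicit bound. Its dévissage is in the style of [CGR]. Lemma 2 is a form of the relation between residues and root stacks used in [LS, DP]. I do not describe the $p$-primary obstruction for general $G$.

## 2. Cycle modules and specialization

We use the following properties from [Ro, §§1–2].

- **(M1)** If $v'$ extends $v$ with ramification index $e$, then $\partial_{v'}(a_{K'})=e\,(\partial_va)_{\kappa'}$. The kernel of restriction along a finite extension is killed by its degree.
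- **(M2)** For a unit $u$, we have $\partial_v(\{u\}a)=-\{\bar u\}\partial_va$. If $\partial_va=0$, the specialization $s_v(a)=\partial_v(\{\pi\}a)$ is therefore independent of $\pi$.
- **(M3)** If $v$ is trivial on a subfield $E$ and $a\in M(E)$, then $\partial_v(a_K)=0$ and $s_v(a_K)=a_\kappa$.
- **(M4)** Let $A$ be a two-dimensional local domain essentially of finite type over $k$. For $a\in M(\operatorname{Frac}A)$, the sum of the iterated residues of $a$, over all height-one primes, is zero.
- **(M5)** The map $M(F)\to M(F(t))$ is injective. Its image consists of the elements unramified at all closed points of $\mathbb A^1_F$.

Let $K'/K$ be finite and let $v'$ extend $v$. We call $d=e(v'/v)[\kappa':\kappa]$ the *local degree*. By (M1),

$$\partial_{v'}(a_{K'})=0\ \Longrightarrow\ d\cdot\partial_va=0.\tag{2}$$

The local degrees add up to $[K':K]$. So if a prime does not divide $[K':K]$, there is a local degree that it does not divide.

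The next lemma is Rost's specialization theorem. We include a proof that needs no assumption on $G$ or $k$.

**Lemma 1.** *Every natural transformation $\alpha:H^1(-,G)\to M_n$ satisfies (S).*

*Proof.* Embed $G$ in $GL_r$ and put $Y=GL_r/G$. Let $a\in M_n(k(Y))$ be the value of $\alpha$ on the generic fibre of $GL_r\to Y$. A torsor $P$ over $O$ is the pullback of this torsor along some $y\in Y(O)$.

Let $O'$ be the local ring of $GL_{r,O}$ at the generic point of the special fibre. Its valuation $v'$ has ramification index 1 over $v$, and its residue field $\kappa'$ is purely transcendental over $\kappa$. Let $h\in GL_r(O')$ be the tautological point.

The point $hy\in Y(O')$ also classifies $P_{O'}$. By homogeneity, it sends the closed point of $\operatorname{Spec}O'$ to the generic point of $Y$. Thus $k(Y)\subset O'$, and $P_{O'}$ is a base change of the generic torsor. By (M3), $\alpha(P_{K'})=a_{K'}$ has residue zero and specialization $a_{\kappa'}=\alpha(P_{\kappa'})$. Since $M(\kappa)\to M(\kappa')$ is injective, (M1) gives (S). ∎

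## 3. Residues and root stacks

Let $O_m=O[\tau]/(\tau^m-\pi)$ and $\mathcal R_m=[\operatorname{Spec}O_m/\mu_m]$. The generic fibre of $\mathcal R_m$ is $\operatorname{Spec}K$, and the closed substack $\tau=0$ is $B\mu_{m,\kappa}$.

**Lemma 2.** *Suppose $x\in\mathcal X(K)$ extends to a morphism $\mathcal R_m\to\mathcal X$, with restriction $f$ to $B\mu_{m,\kappa}$. Then $\partial_v\alpha(x)=\rho_\alpha(f)$ for every $\alpha\in\operatorname{Inv}(\mathcal X,M_n)$.*

*Proof.* Let $A$ be the localization of $O[u,w]/(u^mw-\pi)$ at $(u,w)$. It is regular of dimension two, with parameters $u,w$ and fraction field $K(u)$. Put $a=\alpha(x)_{K(u)}$. We apply (M4) to $\{u\}a$.

At a height-one prime other than $(u)$ and $(w)$, the valuation is trivial on $K$ and $u$ is a unit. The residue is zero by (M2) and (M3).

At $(w)$, the ramification index over $v$ is 1 and the residue field is $\kappa(u)$. The residue is $-\{u\}(\partial_v\alpha(x))_{\kappa(u)}$. Its residue at $u=0$ is $-\partial_v\alpha(x)$.

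At $(u)$, the element $w$ is a unit. The torsor $[w]=\{z^m=w\}$ and the equivariant function $\tau=uz$ define an $O$-morphism $\operatorname{Spec}A_{(u)}\to\mathcal R_m$. So $x_{K(u)}$ extends to $A_{(u)}$, with closed fibre $f([w])$ over $\kappa(w)$. By (S), the residue of $\{u\}a$ is $\alpha(f([w]))$. Its residue at $w=0$ is $\rho_\alpha(f)$.

The two iterated residues add up to zero. ∎

**Lemma 3.** *Let $x\in\mathcal X(K)$ have underlying $G$-torsor $P$. Suppose $P\cong f_0([c])$ for some $f_0:B\mu_{m,O}\to BG$ and $c\in K^\times$. Then $x$ extends to $\mathcal R_m$. If $c=\pi$, the extension can be chosen so that its restriction to $B\mu_{m,\kappa}$ lies over $f_{0,\kappa}$.*

*Proof.* Write $c=\varepsilon\pi^j$ with $\varepsilon\in O^\times$. The torsor $[\varepsilon]$ is defined over $O$, and $[\pi]$ extends to the $\mu_m$-torsor $\operatorname{Spec}O_m\to\mathcal R_m$. Hence $[c]$ extends to $\mathcal R_m$. Applying $f_0$ extends $P$ to a torsor $\widetilde P$ on $\mathcal R_m$, with the stated restriction when $c=\pi$.

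The point $x$ is a generic section of the proper representable morphism $(\widetilde P\times X)/G\to\mathcal R_m$. Its pullback extends over the discrete valuation ring $O_m$, by the valuative criterion. The two pullbacks of this extension to $\mu_m\times\operatorname{Spec}O_m$ agree on the generic fibre. That fibre is schematically dense, so they agree everywhere by separatedness. The section therefore descends to $\mathcal R_m$. ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $P$ be a $G$-torsor over $(K,v)$, let $\ell\ne p$ be a prime, and put $m=m_\ell$. There are a finite extension $(K',v')$ of local degree prime to $\ell$, with valuation ring $O'$, and a morphism $f_0:B\mu_{m,O'}\to BG$, such that $P_{K'}\cong f_0([\pi])$.*

*Proof.* **Step 1: an $\ell$-special field.** Extend $v$ to $\bar K$, and let $K^h$ be the henselization. Let $\Gamma$ be a Sylow $\ell$-subgroup of $\operatorname{Aut}(\bar K/K^h)$, and put $L=\bar K^\Gamma$. The field $L$ is perfect and henselian. Finite subextensions of $L/K^h$ have degree prime to $\ell$. Hence finite subextensions of $L/K$ have local degree prime to $\ell$.

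Let $F$ be a maximal subfield of the valuation ring $O_L$ containing $k$. It is perfect because $O_L$ is perfect, so it contains $k'$. It maps onto the residue field: a transcendental residue element could be adjoined by taking any lift, and an algebraic one by Hensel's lemma. Let $\bar F$ be the algebraic closure of $F$ in $\bar K$.

All finite extensions of $L$ are tame, and its value group is $\mathbb Z_{(\ell)}$. Therefore

$$\bar K=L\bar F(\pi^{1/\ell^\infty}),\qquad \Gamma=I\rtimes\operatorname{Gal}(\bar F/F),\qquad I=\mathbb Z_\ell(1).$$

Since $L$ is perfect, $P_L$ is given by a continuous cocycle $z:\Gamma\to G(\bar K)=G'(\bar K)$. By Grothendieck's theorem, the twist of $G'$ by $z$ has a maximal $L$-torus. Write it as $cTc^{-1}$ with $c\in G'(\bar K)$. Replacing $z_\sigma$ by $c^{-1}z_\sigma\sigma(c)$, we may assume that $z$ takes values in $N(\bar K)$.

**Step 2: we may assume that $z$ takes values in $N(\bar F)$.** The Cartan subgroup $N^0$ is a product $T\times U$, with $U$ smooth connected unipotent. Put $C_0=N^0$, $C_1=U$, and $C_{i+1}=[C_i,C_i]$ for $i\ge1$. These subgroups are normal in $N$ and eventually trivial. Put

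$$N_i=N(\bar F)\,C_i(\bar K),\qquad B_i=C_i/C_{i+1},\qquad A_i=B_i(\bar K)/B_i(\bar F).$$

Then $N_0=N(\bar K)$, and $N_i=N(\bar F)$ for large $i$.

Each abelian group $A_i$ is uniquely $\ell$-divisible. For the torus $B_0$, both groups of points are divisible and have the same torsion. For $i\ge1$, multiplication by $\ell$ is an automorphism of the commutative unipotent group $B_i$.

Suppose $z$ takes values in $N_i$. The coset space $N_i/N_{i+1}$ is identified with $A_i$. On it, $C_i(\bar K)$ acts by translations, while $N(\bar F)$ and $\Gamma$ act by group automorphisms. So $y\mapsto z_\sigma\sigma(y)$ is a continuous affine action of $\Gamma$ on $A_i$. Its orbits have $\ell$-power order, so the average over an orbit is a fixed point $cN_{i+1}$. The equivalent cocycle $c^{-1}z_\sigma\sigma(c)$ takes values in $N_{i+1}$. Induction proves the claim.

**Step 3: bounding the inertia.** Since $I$ acts trivially on $\bar F$, the restriction $h=z|_I$ is a homomorphism with finite cyclic image. The cocycle identity gives

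$$z_\sigma\,\sigma(h(\iota))\,z_\sigma^{-1}=h(\sigma\iota\sigma^{-1})\qquad(\sigma\in\Gamma,\ \iota\in I).\tag{3}$$

Let $q$ be the $\ell$-part of $\exp(W)$. The homomorphism $h^q$ takes values in the $\ell$-primary torsion of $N^0(\bar F)$, which lies in $T(\bar F)$.

For $y=\lambda/\ell^s\in X_*(T)[1/\ell]$, define

$$h_y(\iota)=\lambda\big(\iota(\pi^{1/\ell^s})/\pi^{1/\ell^s}\big).$$

This identifies $X_*(T)[1/\ell]/X_*(T)$ with $\operatorname{Hom}_{\rm cont}(I,T(\bar F))$.

Let $\Gamma$ act on $X_*(T)$ by $\sigma*\lambda=\operatorname{Ad}(z_\sigma)\circ\sigma(\lambda)$. Its image is an $\ell$-subgroup $\Delta'\subset\Delta$, of order $d$, say. By (3), the class corresponding to $h^q$ is $\Delta'$-invariant. Choose $y$ with $h_y^{qd}=h^q$, and put $y'=\sum_{\delta\in\Delta'}\delta y$. Then $y'$ is invariant and $h_{y'}^{qd}=h^{qd}$.

Write $y'=\lambda/\ell^s$ and put $c=\lambda(\pi^{1/\ell^s})^{-1}$. Since $\lambda$ is invariant,

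$$z'_\sigma:=c^{-1}z_\sigma\sigma(c)=\lambda\big(\sigma(\pi^{1/\ell^s})/\pi^{1/\ell^s}\big)^{-1}z_\sigma\in N(\bar F).$$

The restriction of $z'$ to $I$ is $h_{y'}^{-1}h$. The two factors commute, because $\lambda$ is invariant under the twisted action of $I$. So this restriction is killed by $qd$, which divides $m$.

**Step 4: descent.** By Step 3 and continuity, there is a finite Galois extension $F'/F$ containing $\mu_m$ such that $z'$ comes from a cocycle

$$\mu_m(F')\rtimes\operatorname{Gal}(F'/F)\to G(F').$$

The group on the left is the Galois group of the covering $\operatorname{Spec}F'\to B\mu_{m,F}$. The pullback of this covering along $[\pi]:\operatorname{Spec}L\to B\mu_{m,F}$ is $\operatorname{Spec}LF'(\pi^{1/m})$. Galois descent therefore gives $f_0:B\mu_{m,F}\to BG$ with $f_0([\pi])\cong P_L$.

Extend scalars from $F$ to $O_L$. By finite presentation, $f_0$ and this isomorphism descend to $O'=O_L\cap K'$ and $K'$, for some finite subextension $K'$ of $L/K$. ∎

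*Proof of Theorem A.* Let $x\in\mathcal X(K)$ and $r=\partial_v\alpha(x)$. Fix a prime $\ell\ne p$. By Proposition 4 and Lemma 3, after an extension of local degree prime to $\ell$, the point $x$ extends to the root stack of order $m_\ell$.

Its restriction $f$ to the closed substack has trivial type or a type in $\Sigma(G)$. So $\rho_\alpha(f)=0$, and Lemma 2 gives $\partial_{v'}\alpha(x_{K'})=0$. By (2), $r$ is killed by an integer prime to $\ell$. This holds for every $\ell\neq p$, which proves the theorem. ∎

## 5. Proof of Theorem B

Let $p>0$. A wildly ramified torsor need not extend to any root stack. We remove the wild part by a homotopy, under the following hypothesis.

**(H)** There are a finite extension $k_1/k$ of degree prime to $p$ and a subgroup $D\times U\subset G_{k_1}$, with $D$ of multiplicative type and $U$ unipotent, such that every $G$-torsor over a field containing $k_1$ reduces to $D\times U$ after a finite extension of degree prime to $p$.

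**Proposition 5.** *Assume (H). There is a power $m$ of $p$ such that, for $\mathcal X=BG$ and every $M$, the sequence (1) becomes exact after adding to $\Sigma(G)$ the finitely many nontrivial homomorphisms $\mu_m\to D_{\bar k}$.*

*Proof.* Let $k_2/k_1$ be a finite Galois extension splitting $D$, with group $\Theta$. Choose an exact sequence $1\to D\to Q\to S\to1$, where $Q$ is a quasi-trivial torus split by $k_2$. For every subgroup $\Theta'\subset\Theta$, the map $X_*(Q)^{\Theta'}\to X_*(S)^{\Theta'}$ has finite cokernel. Choose a positive integer $mm'$ killing all these cokernels, with $m$ a power of $p$ and $p\nmid m'$.

Suppose $\alpha$ is killed by all the stated residues, and let $P$ be a torsor over $(K,v)$. By Theorem A, $\partial_v\alpha(P)$ is $p$-primary torsion. By (2), we may pass to extensions of local degree prime to $p$. So we may assume that $k_1\subset K$ and that $P$ is induced from a pair of torsors $(P_D,P_U)$.

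**Removing $P_U$.** Embed $U$ in an upper unitriangular group $U_r$. By Rosenlicht's theorem, a homogeneous variety under a split unipotent group is an affine space [Br]. This applies to $U_r/U$. Since $H^1(K,U_r)=1$, the torsor $P_U$ is the fibre of $U_r\to U_r/U$ over a $K$-point. Join that point to the base point by a line.

We obtain a $G$-torsor over $\mathbb A^1_K$ with two fibres induced from $(P_D,P_U)$ and $(P_D,1)$. By Lemma 1, (M5) and (M3), $\alpha$ takes the same value on both. So we may assume that $P$ is induced from $P_D$.

**Extending $P_D$.** Since $H^1(K,Q)=0$, the torsor $P_D$ is the fibre of $Q\to S$ over some $s\in S(K)$. Choose an extension $v_2$ of $v$ to $Kk_2$. It is unramified. Replace $K$ by the decomposition field, which has local degree 1. Then $\Theta'=\operatorname{Gal}(Kk_2/K)$ fixes $v_2$.

The rule $\chi\mapsto v_2(\chi(s))$ on characters of $S$ defines $\lambda\in X_*(S)^{\Theta'}$, and

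$$s=s_0\,\lambda(\pi)\quad\text{with } s_0\in S(O).$$

Lift $mm'\lambda$ to $\tilde\lambda\in X_*(Q)^{\Theta'}$. This cocharacter is defined over $k_2^{\Theta'}\subset O$, and it restricts to a homomorphism $g:\mu_m\to D_O$.

Now adjoin $\pi'=\pi^{1/m'}$. This extension has local degree $m'$ and uniformizer $\pi'$. The map $\tilde\lambda$ sends the $\mu_m$-torsor $[\pi']$ equivariantly into the fibre over $\lambda(\pi)$. So $P_D$ becomes the contracted product of $g_*[\pi']$ with the fibre over $s_0$, and the latter is defined over $O$.

By Lemmas 3 and 2, the residue of $\alpha(P)$ over $K(\pi')$ equals $\rho_\alpha(f)$, where the type of $f$ is a homomorphism $\mu_m\to D_{\bar k}$. This is zero by assumption. ∎

*Proof of Theorem B.* We check (H), with $D=1$ in cases (a) and (b).

(a) The number of Sylow $p$-subgroups of $G(\bar k)$ is prime to $p$. So one of them, $U$, is defined over an extension $k_1$ of degree prime to $p$. It is unipotent. For a $G$-torsor $P$, the scheme $P/U$ is finite étale of degree prime to $p$, so it has a point of degree prime to $p$.

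(b) By Grothendieck's theorem on the torsion index (see [To]), every $G$-torsor is split by finite extensions whose degrees have greatest common divisor dividing that index. Take $D=U=1$.

(c) By Nagata's theorem, $G^0$ is of multiplicative type and $G/G^0$ has order prime to $p$. Take $D=G^0$ and $U=1$.

(d) Every $G$-torsor reduces to $N=N_G(T)$, because its automorphism group has a maximal torus. As in (a), after extensions of degree prime to $p$ it reduces to the inverse image $H\subset N_{k_1}$ of a Sylow $p$-subgroup of $W$.

The hypothesis says that $H$ centralizes $T$. The quotient $H/T$ is unipotent, so $H(\bar k)$ is nilpotent. Its elements of $p$-power order therefore form a subgroup. This subgroup is the set of unipotent elements, so it is closed and Galois stable. Since $k_1$ is perfect, it defines a smooth unipotent $k_1$-subgroup $U$. The Jordan decomposition gives $H=T\times U$. Take $D=T$. ∎

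## 6. When the original residues suffice

*Proof of Corollary D.* By Theorems A and B, it is enough to choose the elements of $\Sigma(G)$ to be defined over $k$. This is clear in cases 1 and 2. In case 3, every semisimple element of $G(\bar k)$ is conjugate into a split maximal torus $T$, and every homomorphism $\mu_m\to T_{\bar k}$ is defined over $k$.

Now let $G$ be split, simply connected and almost simple. For $y\in X_*(T)\otimes\mathbb Q$ with $my$ integral, put $g_y=(my)|_{\mu_m}$. The associated residue does not depend on $m$. Let $y_0=0,y_1,\dots,y_r$ be the vertices of the fundamental alcove. Each $\gamma\in\Sigma(G)$ is conjugate to some $g_y$ with $y$ in the closed alcove.

By Steinberg's theorem [St, Theorem 8.1], $Z=Z_G(g_y)$ is connected reductive. Its roots are the roots $a$ with $a(y)\in\mathbb Z$. Let $y_i$ be a vertex of the face containing $y$ in its relative interior. Every affine root hyperplane through $y$ contains that face. So $a(y-y_i)=0$ for all roots $a$ of $Z$.

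Thus, for sufficiently divisible $m$, the maps $g_y$ and $g_{y_i}$ differ by the restriction of a central cocharacter $\mathbb G_m\to Z$. In particular $Z\subset Z_G(g_{y_i})$. By Hilbert's Theorem 90, twisting a $Z$-torsor by $[t]$ through $g_y$ or through $g_{y_i}$ gives isomorphic torsors.

Hence $\partial_{g_y}\alpha$ is the restriction to $Z$ of $\partial_{g_{y_i}}\alpha$. Since $g_{y_0}$ is trivial, the vertices $y_1,\dots,y_r$ suffice. ∎

**Example: twisting is necessary.** Let $k=\mathbb R$, let $G=Q_8=\langle i,j\rangle$ be the quaternion group, and let $M=H^*(-,\mathbb Z/2)$. Choose a character $\chi:G\to\mathbb Z/2$ with $\chi(i)\ne0$, and put $\alpha(P)=(-1)\cup\chi_*P$.

All the residues $\partial_{D,g}\alpha$ vanish, even after extending $k$ to an arbitrary field $E$. If $\sqrt{-1}\in E$, then $\alpha_E=0$. Otherwise every $E$-homomorphism $g:\mu_m\to Q_8$ has image of order at most 2, so $\chi\circ g$ is trivial and the residue is zero.

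Nevertheless $\alpha$ is ramified. Let $F$ be the function field of the conic $u^2+w^2+1=0$. Since $-1$ is a sum of two squares in $F$, the quadratic extension $F(\sqrt{-1})$ embeds in a cyclic quartic extension. View the latter as a $\langle j\rangle$-torsor, and let $P$ be the induced $Q_8$-torsor.

Since $j$ inverts $i$, the twist of $\langle i\rangle$ inside $\operatorname{Aut}(P)$ is $\mu_4$. This gives $f:B\mu_{4,F}\to BG$ with $\chi_*f([t])=\chi_*P+(t)$. Therefore $\rho_\alpha(f)=(-1)$, which is nonzero in $H^1(F,\mathbb Z/2)$.

## 7. Proof of Theorem C

Let $k=\mathbb F_p$. Let $k_1/k$ be the extension of degree $p$, with Frobenius $\varphi$ and class $\chi_0\in H^1(k,\mathbb Z/p)$.

**The cycle module.** Put

$$M_n(F)=\operatorname{coker}\big(K_n^M(F\otimes_kk_1)\xrightarrow{\ \rm norm\ }K_n^M(F)\big),$$

where Milnor $K$-theory of a product of fields means the direct sum over the factors. The source is a cycle module [Ro, §7] and the norm is a morphism of cycle modules. So $M$ is a cycle module.

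The cyclic algebra map $c\mapsto(\chi_0,c)$ identifies $M_1(F)$ with the kernel of $\operatorname{Br}F\to\operatorname{Br}(F\otimes k_1)$. The group $M_0(F)$ is $\mathbb Z/p$ if $\chi_0\ne0$ over $F$, and is zero otherwise. The residue $M_1(K)\to M_0(\kappa)$ is induced by the valuation.

**The group and the invariant.** Consider the étale algebra

$$E=k^p\times\prod_{j\in\mathbb F_p}k_1.$$

Let $\sigma$ act on $k^p$ by cyclic shift and on the $j$-th copy of $k_1$ by $\varphi^j$. Put

$$T=R_{E/k}\mathbb G_m/\mathbb G_m,\qquad G=T\rtimes\langle\sigma\rangle\subset PGL(E).$$

A $G$-torsor $P$ over $F$ has an image $\chi\in H^1(F,\mathbb Z/p)$. Twisting the inclusion $E\subset\operatorname{End}_k(E)$ by $P$ gives a central simple algebra $A_P$ with a maximal étale subalgebra $E_\chi$. The algebra $E_\chi$ is the product of the $\mathbb Z/p$-Galois algebras with classes

$$\chi\qquad\text{and}\qquad\chi_0+j\chi\quad(j\in\mathbb F_p).\tag{4}$$

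Each factor splits $A_P$. Taking $j=0$ shows that $[A_P]\in M_1(F)$. So $\alpha(P)=[A_P]$ defines an element of $\operatorname{Inv}(G,M_1)$.

**All twisted residues vanish.** Let $f:B\mu_{m,F}\to BG$ be arbitrary. In characteristic $p$, every homomorphism $\mu_m\to\mathbb Z/p$ is trivial. So the class $\chi$ attached to $f([t])$ comes from $F$.

If $\chi_0=0$ over $F$, then $M_0(F)=0$ and there is nothing to prove. Otherwise, some class $\psi$ in (4) satisfies $\chi_0\notin\mathbb F_p\psi$. Indeed, if $\chi$ is a nonzero multiple of $\chi_0$, then one of the classes $\chi_0+j\chi$ is zero. In all other cases, take $\psi=\chi$.

Let $F'/F$ be the extension of degree 1 or $p$ defined by $\psi$. The class $\chi_0$ stays nonzero over $F'$, so $M_0(F)\to M_0(F')$ is an isomorphism. But $\alpha(f([t]))$ vanishes over $F'(t)$. Hence $\rho_\alpha(f)=0$.

**The invariant is ramified.** Let $K^h$ be the henselization of $k(t)$ at $t=0$, and let $\chi$ be the class of $y^p-y=1/t$. Each class in (4) other than $\chi_0$ defines a totally ramified extension $L/K^h$ of degree $p$.

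In such an $L$, the element $t$ is a unit times the $p$-th power of a uniformizer. Every unit of $L$ is a norm from $Lk_1$, by surjectivity of the norm on finite fields and Hensel's lemma. So $t$ is a norm from $Lk_1$, and $L$ splits $(\chi_0,t)$. The factor with class $\chi_0$ splits it too.

Thus $E_\chi$ splits $(\chi_0,t)$ over $K^h$. It therefore does so over some finite subextension $K$ of $K^h/k(t)$. The induced valuation $v$ on $K$ has uniformizer $t$ and residue field $k$.

The twist of $G$ by $\chi$ contains $T_\chi=R_{E_\chi/K}\mathbb G_m/\mathbb G_m$, and

$$H^1(K,T_\chi)=\ker(\operatorname{Br}K\to\operatorname{Br}E_\chi).$$

So $(\chi_0,t)$ defines a $T_\chi$-torsor and, by the twisting bijection, a $G$-torsor $P$. Since $\sigma$ acts linearly on $E$, twisting by $\chi$ does not change the Brauer class. Hence $\alpha(P)=(\chi_0,t)$, and

$$\partial_v\alpha(P)=1\neq0\quad\text{in } M_0(k)=\mathbb Z/p.$$

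Finally, this class in $H^1(K,T_\chi)$ is killed by $p$, so it lifts to $H^1(K,T_\chi[p])$. The restriction of $\alpha$ to the finite group scheme $T[p]\rtimes\langle\sigma\rangle$ is therefore still ramified, and all its twisted residues vanish. ∎

Here $|N_G(T)/Z_G(T)|=p$, so the divisibility hypothesis in Theorem B(d) cannot be dropped. I do not know whether such examples exist over algebraically closed fields.
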